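\documentclass[pra,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Tight Security Bounds for Two-way Quantum Key Distribution\\
with Noise and Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the information that an unrestricted eavesdropper gains on
Bob's key in the two-way protocol LM05, when the control mode
re-emits a fresh random state. The bound is a closed function of four
measured error rates and does not depend on the loss. An explicit
attack attains it whenever the backward transmittance is at most
$1/2$. For two equal independent channels the resulting key rate is
tight at every transmittance, and the tolerable round-trip error
rises from $10.7\%$ to $16.3\%$. For the variant with four encodings
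we also find the tight rate, and the threshold rises from $14.6\%$ to
$19.6\%$.
\end{abstract}

\maketitle

Quantum key distribution (QKD) lets two users, Alice and Bob, turn
the noise observed on a channel into a limit on the knowledge of an
eavesdropper, Eve~\cite{BB84}. In two-way deterministic
schemes~\cite{Bos02,DL04,LM05} a photon goes from Bob to Alice and
back, so that no key bit is lost to basis sifting, but Eve meets each
photon twice. Cer\`e \emph{et al.}~\cite{Cere06} tested the scheme
known as LM05~\cite{LM05} by measuring its forward, backward and
total quantum bit error rates (QBERs) $q_1$, $q_2$ and $Q_{AB}$. They
found that under individual incoherent attacks Eve knows less than
Alice about Bob's bit. Stronger individual attacks were studied in
Ref.~\cite{LM10}.

Against general attacks Lu \emph{et al.}~\cite{Lu11} proved the rate
$1-h(2q_1)-h(Q_{AB})$, where $h$ is the binary entropy. Their bound
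on Eve refers to every photon leaving Alice, so backward loss erodes
this rate. With four encoding operations instead of two, Fung
\emph{et al.}~\cite{Fung12} reached $1-h(q_1)-h(Q_{AB})$, and Beaudry
\emph{et al.}~\cite{Beaudry13} reached $1-\min_k h(q_k)-h(Q_{AB})$ on
lossless channels. Later work treated more bases~\cite{Henao15},
higher dimensions~\cite{Muhuri25} and noise-adapted
encodings~\cite{Kar26}. In each of the three formulas above, Eve's
information is estimated from the QBER of a single pass.

In this Letter we use the joint statistics of the two passes, together
with the secrecy of Bob's basis, to obtain a rate that holds against
coherent attacks at any loss. For equal independent channels it reads,
with $Q=Q_{AB}$ in the range where it is positive,
\begin{equation}\label{eq:sym}
r=(1-Q)\left[1-h\!\left(\frac{Q^2}{(1-Q)^2}\right)\right]-h(Q).
\end{equation}
The general result is Eq.~\eqref{eq:main}. We then construct an attack
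that attains it, and solve the same problem for four encodings.

\medskip
\noindent\emph{The Protocol}--
Bob draws a basis $i\in\{z,x\}$ and a sign $\beta_1$ uniformly, and
sends the eigenstate of the Pauli operator $Z$ or $X$ with eigenvalue
$\beta_1$. He measures the returning photon in that basis and obtains
a sign $\beta_2$ or no click. His bit $b$ is defined by
$(-1)^b=\beta_1\beta_2$. With probability $1-c$, where $0<c<1$, Alice
runs the \emph{encoding mode} (EM): she draws a uniform bit $a$ and
applies $(ZX)^a$. Otherwise she runs the \emph{control mode} (CM): she
measures $Z$ or $X$ at random, with result $\alpha_1$, and emits the
eigenstate of the same operator with an independent uniform eigenvalue
$\alpha_2$. The original LM05 has $\alpha_2=\alpha_1$. This is our only
change to the quantum stage, and we show below that it is needed. A
fresh state is also emitted in the dense-coding protocol of
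Ref.~\cite{Beaudry13}.

After the transmission the users drop all runs in which Bob had no
click, CM runs included, and permute the others at random. Alice
announces the modes. They disclose the CM data and a small sample of
the EM data; in the other EM runs Bob's basis stays secret. They check
that the CM runs are still a fraction $c$ of the total, as they are
under passive loss, and estimate
\begin{equation}\label{eq:qbers}
\begin{aligned}
q_k&=\Pr[\alpha_k\neq\beta_k],\qquad k=1,2,\\
Q_C&=\Pr[\alpha_1\alpha_2\neq\beta_1\beta_2],\\
Q_{AB}&=\Pr[a\neq b].
\end{aligned}
\end{equation}
All four are averaged over the bases, and $q_k$ and $Q_C$ refer to CM
runs with matching bases. The fourth QBER, $Q_C$, needs no additional
hardware. For Pauli noise $Q_C=Q_{AB}$, and for independent
depolarizing channels both obey the relation tested in
Ref.~\cite{Cere06},
\begin{equation}\label{eq:indep}
Q_C=Q_{AB}=q_1+q_2-2q_1q_2 .
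\end{equation}
Finally Alice corrects her string to Bob's (reverse reconciliation),
and both apply privacy amplification. Rates are asymptotic and are
counted per detected EM run.

We assume ideal devices and assign all loss to the channels. In each
run a station receives either a qubit or the vacuum, with no coherence
between the two, and Bob's click does not depend on his basis. When
Alice receives the vacuum she emits nothing and, in CM, records random
signs. Eve could produce the same effect by feeding her a maximally
mixed qubit and discarding the output, so we may suppose that Alice
always receives a qubit.

We first replace this setup by an equivalent one in which all choices
are made at the end. Bob may send half of
$\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$, keep the other half $B_1$,
store the returning qubit $B_2$, and measure both later. For Alice,
Ref.~\cite{Beaudry13} gives a similar replacement when her average
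output does not depend on her input. That condition fails for two
encodings, so we extend the construction.

Let $j$ be Alice's full record of a run. Its Kraus operator $K_j$ is
the real matrix $\sqrt{(1-c)/2}\,(ZX)^a$ in EM and
$\sqrt{c/4}\,\ket{\alpha_2}\bra{\alpha_1}$ in CM. On two qubits
$A_1A_2$ define
\begin{equation}
\ket{k_j}=\sqrt2\sum_{s,t}\bra{t}K_j\ket{s}\,\ket{s,t},\quad
T=\sum_j\ket{k_j}\bra{k_j}.
\end{equation}
In CM, $\ket{k_j}=\sqrt{c/2}\,\ket{\alpha_1,\alpha_2}$. In EM,
$\ket{k_j}$ is $\sqrt{2(1-c)}$ times $\ket{\Phi^+}$ for $a=0$, or
times the singlet for $a=1$. Hence $T=cI+2(1-c)P$, where $P$ projects
on these two Bell states, and $T$ is invertible. Set
\begin{equation}\label{eq:station}
\begin{aligned}
V\ket{s}&=T^{1/2}\,\ket{s}_{A_1}\ket{\Phi^+}_{A_2,\mathrm{out}},\\
J&=\textstyle\sum_j\ket{j}\bra{k_j}\,T^{-1/2}.
\end{aligned}
\end{equation}
Then $J^\dagger J=I$ and $JV\ket{s}=\sum_j\ket{j}\otimes K_j\ket{s}$.
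The last expression is Alice's station. It therefore consists of a
fixed isometry $V$, followed by a measurement of $A_1A_2$ with
elements $T^{-1/2}\ket{k_j}\bra{k_j}T^{-1/2}$. These two qubits never
leave her laboratory, so the measurement can wait until the
transmission is over. This remains true if Eve feeds the output of one
run into another.

\medskip
\noindent\emph{Eavesdropping}--
Whatever Eve does, the detected runs now form some joint state of many
copies of $A_1A_2B_1B_2$, each measured in the same way. We use two
known results.

(i) Suppose that an adversary supplies systems of fixed finite
dimension in an arbitrary joint state, and that the users permute them
at random and apply the same local measurements to each. Then one-way
post-processing yields a secure key at the asymptotic Devetak-Winter
rate $\min[H(b|E)-H(b|a)]$. The minimum is over single-run states that
reproduce the accepted statistics, and $E$ holds a purification and
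the announcements of the run~\cite{DW05,Renner05}.

(ii) Let $M$ and $M'$ be anticommuting observables on $B$ with values
$\pm1$. In any state of $ABE$ their outcomes satisfy
$H(M|E)+H(M'|A)\geq1$~\cite{Berta10}. By Fano's inequality,
$H(M|E)\geq1-h(e)$ if $M'$ can be guessed from $A$ with error
probability $e$.

Since $H(b|a)\leq h(Q_{AB})$, it remains to bound
$I_{BE}\equiv1-H(b|E)$ in one EM run. Let $\ket{\tau}$ be the purified
single-run state, put $\ket{\psi}=T^{-1/2}\ket{\tau}$, and write
$\av{\cdot}$ for expectations in $\ket{\psi}$. The probabilities of CM
and EM are $c\av{I}$ and $2(1-c)\av{P}$. The check on the modes thus
gives $\av{I}=1$ and $\av{P}=1/2$. CM data are measurements on
$\ket{\psi}$, and EM data are measurements on the unit vector
$\sqrt2P\ket{\psi}$.

Introduce the observables
\begin{equation}
S_{kz}=Z_{A_k}Z_{B_k},\quad
\cA_z=Z_{A_1}Z_{A_2},\quad
\cB_z=Z_{B_1}Z_{B_2},
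\end{equation}
their analogues $S_{kx},\cA_x,\cB_x$ built from $X$, and
\begin{equation}
\begin{aligned}
D_i&=S_{1i}S_{2i}=\cA_i\cB_i,\\
W&=S_{1z}S_{1x}=-Y_{A_1}Y_{B_1},\\
\Gamma&=\cA_z\cA_x=-Y_{A_1}Y_{A_2}=2P-I .
\end{aligned}
\end{equation}
The four $S_{ki}$ commute with one another and anticommute with
$\Gamma$. The four parities $\cA_i,\cB_i$ also commute with one
another. In basis $i$, the value $S_{ki}=-1$ is an error on pass $k$,
and $\cB_i=(-1)^b$. In EM $\cA_z=\cA_x=(-1)^a$, so $D_i=-1$ means
$a\neq b$. With
\begin{equation}
\begin{aligned}
L_\pm&=\tfrac14\left[S_{1z}(I\pm D_z)+S_{1x}(I\pm D_x)\right],\\
N_\pm&=\tfrac14\left[(I\pm D_z)+(I\pm D_x)\right],
\end{aligned}
\end{equation}
and $\bar P=I-P$, the four QBERs fix
\begin{equation}\label{eq:constraints}
\av{L_\pm}=m_\pm,\quad 2\av{PN_\pm}=n_\pm,\quad
2\av{\bar PN_\pm}=\bar n_\pm,
\end{equation}
where
\begin{equation}\label{eq:mn}
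\begin{aligned}
m_+&=1-q_1-q_2, & m_-&=q_2-q_1,\\
n_+&=1-n_-, & n_-&=Q_{AB},\\
\bar n_+&=1-\bar n_-, & \bar n_-&=2Q_C-Q_{AB}.
\end{aligned}
\end{equation}

Imagine that in an EM run $D_z$ and $D_x$ are measured first and the
results are handed to Eve. They commute with all the parities, so the
state of $a$, $b$ and $E$ is unchanged, and the extra knowledge can
only lower Eve's uncertainty. Conditioning on an error pattern in this
way follows Lo's analysis of the six-state protocol~\cite{Lo01}.

If $D_z\neq D_x$, then $\cB_z=-\cB_x$. Bob's secret uniform basis
choice then masks $b$, and Eve knows nothing about it. The benefit of
the hidden basis was noticed for individual attacks in
Refs.~\cite{LM05,Cere06}.

If $D_z=D_x=\pm1$, then $b$ is the outcome of $\cB_z$ in either basis.
Let $p_\pm$ be the probability of this case, and note that
$p_\pm\leq n_\pm$. Let $R_\pm$ project on the subspace $D_z=D_x=\pm1$,
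$W=-1$, and put $\epsilon_\pm=2\av{PR_\pm}$. The observable $Y_{B_1}$
anticommutes with $\cB_z$, and $-Y_{A_1}$ predicts it with error
probability $\epsilon_\pm/p_\pm$. Result (ii) gives
\begin{equation}\label{eq:sectors}
I_{BE}\leq\sum_{d=\pm}p_d\,\hat h(\epsilon_d/p_d)
\leq\sum_{d=\pm}n_d\,\hat h(\epsilon_d/n_d),
\end{equation}
where $\hat h(x)=h(\min\{x,1/2\})$ and terms of zero weight are
omitted. The second step holds because $\hat h$ is concave and
$\hat h(0)=0$, so that $p\,\hat h(\epsilon/p)$ is nondecreasing in $p$.

The users never measure $W$, but the QBERs constrain $\epsilon_\pm$.
Consider a joint eigenvector of the $S_{ki}$. If neither of $D_z,D_x$
equals $d$, then $|L_d|=N_d=0$. If exactly one does, then
$|L_d|=N_d=1/2$. If both do, then $N_d=1$ and $|L_d|=(1+W)/2$. Hence
\begin{equation}
|L_d|=N_d-R_d .
\end{equation}
This operator commutes with $P$. On the other hand $L_d$ anticommutes
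with $\Gamma$, so $\av{L_d}=2\,\mathrm{Re}\av{PL_d\bar P}$. Write
$L_d=|L_d|^{1/2}\,\mathrm{sgn}(L_d)\,|L_d|^{1/2}$. The Cauchy-Schwarz
inequality, used here much as in quantum-coin arguments~\cite{GLLP},
gives
\begin{equation}\label{eq:cs}
m_d^2\leq4\,\av{P\,|L_d|}\,\av{\bar P\,|L_d|}
\leq(n_d-\epsilon_d)\,\bar n_d .
\end{equation}
In particular all physical data have $\bar n_d\geq0$ and
$m_d^2\leq n_d\bar n_d$. Define
\begin{equation}\label{eq:e}
e_d=\min\left\{\frac12,\;1-\frac{m_d^2}{n_d\bar n_d}\right\},
\end{equation}
reading $0/0$ as $0$ here and below. Equations~\eqref{eq:sectors}
and~\eqref{eq:cs} give $I_{BE}\leq\sum_dn_dh(e_d)$. By (i),
\emph{the rate}
\begin{equation}\label{eq:main}
r=1-h(Q_{AB})-(1-Q_{AB})\,h(e_+)-Q_{AB}\,h(e_-)
\end{equation}
\emph{is secure against coherent attacks, whatever the loss on the two
channels.}

Under Eq.~\eqref{eq:indep} one has $\bar n_d=n_d$ and
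$n_d^2-m_d^2=4q_1q_2(1-q_1)(1-q_2)$. For $q_1=q_2$ this difference is
$Q_{AB}^2$, so $e_-=1/2$ and Eq.~\eqref{eq:sym} follows.

\medskip
\noindent\emph{Optimal attack}--
So far Eve was free to choose any $\ket{\psi}$. In reality she must
deliver a qubit to Alice before receiving one from her. We show that
she can realize a purification $\ket{\psi}$ of a state $\rho$ of
$A_1A_2B_1B_2$, with backward transmittance $\eta$, provided that
$\mathrm{Tr}\,T\rho=1$ and
\begin{equation}\label{eq:real}
\rho_{B_1}=I/2,\qquad
\eta\,\rho_{B_1A_1A_2}\leq\rho_{B_1A_1}\otimes I/2 .
\end{equation}
By the first condition, an isometry on Bob's photon turns
$\ket{\Phi^+}$ into a purification of $\rho_{B_1A_1}$. Eve applies it,
sends $A_1$ to Alice and collects the output. The factor $T^{1/2}$ in
Eq.~\eqref{eq:station} commutes with all her later operations. Apart
from this factor, she now holds a purification of
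$\rho_{B_1A_1}\otimes I/2$. Another purification is
$\sqrt\eta\,\ket{\psi}\ket{\mathrm{pass}}+\ket{\chi}\ket{\mathrm{block}}$,
where $\ket{\chi}$ purifies the difference of the two sides of the
second condition. She reaches it by an isometry, reads the flag, and
sends $B_2$ to Bob on ``pass''. The detected state is
$\sqrt\eta\,T^{1/2}\ket{\psi}$, as required. She can add forward loss
by blocking photons at random.

Now fix any physical values of the QBERs. Let $\ket{d,w,\gamma}$ be
the real joint eigenvector with $D_z=D_x=d$, $W=w$ and
$\Gamma=\gamma$, with signs such that
$S_{1z}\ket{d,w,+}=\ket{d,w,-}$. Take $\rho$ block diagonal in
$(d,w)$, with the following blocks in the basis $\gamma=+,-$:
\begin{equation}\label{eq:attack}
\begin{aligned}
\rho_{d,+}&=\frac12\begin{pmatrix}n_d(1-e_d)&m_d\\ m_d&v_d\end{pmatrix},\\
\rho_{d,-}&=\frac12\begin{pmatrix}n_de_d&0\\ 0&\bar n_d-v_d\end{pmatrix}.
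\end{aligned}
\end{equation}
They are positive semidefinite for
$m_d^2/[n_d(1-e_d)]\leq v_d\leq\bar n_d$, and this interval is nonempty
by Eq.~\eqref{eq:e}. The diagonal entries give $\av{I}=1$,
$\av{P}=1/2$ and the required $n_d,\bar n_d$. The off-diagonal entries
give $\av{S_{1i}}=m_++m_-$ and $\av{S_{2i}}=m_+-m_-$. All four QBERs
are therefore reproduced, in each basis separately.

Since $P\rho P$ is diagonal, the EM state is
\begin{equation}
\begin{aligned}
\sum_d\sqrt{n_d}\,\Big[&\sqrt{1-e_d}\,\ket{d,+,+}\ket{d,+}_E\\
&+\sqrt{e_d}\,\ket{d,-,+}\ket{d,-}_E\Big],
\end{aligned}
\end{equation}
with orthonormal states of Eve. On it $\cB_z=\cB_x$. This parity
commutes with $D_z,D_x,\Gamma$ and anticommutes with $W$, so it
exchanges $\ket{d,+,+}$ and $\ket{d,-,+}$ up to a sign. Thus Eve can
read $d$, the bit $b$ is uniform given $d$, and its two values leave
her with $\sqrt{1-e_d}\,\ket{d,+}\pm\sqrt{e_d}\,\ket{d,-}$. Her
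information is exactly $\sum_dn_dh(e_d)$. Knowing $d$, she has the
same information on $a$.

It remains to check Eq.~\eqref{eq:real}. The matrix $\rho$ is real and
symmetric, and it is a linear combination of products of the $S_{ki}$
and $\Gamma$. Tracing out $B_2$ leaves only $I,S_{1z},S_{1x},W$ and
their products with $\Gamma$. The term $\Gamma$ is absent because
$\av{P}=1/2$. The terms $S_{1i}\Gamma$ are absent because they are
antisymmetric. Hence $\rho_{B_1}=I/2$ and
\begin{equation}\label{eq:marg}
\begin{aligned}
\rho_{B_1A_1A_2}&=\rho_{B_1A_1}\otimes I/2
 +\tfrac{\kappa}{8}\,Y_{B_1}Y_{A_2},\\
\kappa&=\av{W\Gamma}=1-\textstyle\sum_d(n_de_d+v_d).
\end{aligned}
\end{equation}
Conjugation by $X_{A_2}$ reverses the sign of the $\kappa$ term and
preserves positivity. Adding the two operators shows that
Eq.~\eqref{eq:real} holds for every $\eta\leq1/2$. It holds for every
$\eta\leq1$ if $\kappa=0$. Since $\kappa\leq0$ at $v_d=\bar n_d$, Eve
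can choose $\kappa=0$ whenever
\begin{equation}\label{eq:lossless}
\sum_d\left[n_de_d+\frac{m_d^2}{n_d(1-e_d)}\right]\leq1 .
\end{equation}

Therefore \emph{Eq.~\eqref{eq:main} is the exact worst-case
Devetak-Winter rate for all QBERs if $\eta\leq1/2$, and for all $\eta$
if Eq.~\eqref{eq:lossless} holds.} For equal independent channels with
$Q\leq1/3$, the left side of Eq.~\eqref{eq:lossless} is
$1-Q/2+Q^2/(1-Q)\leq1$. This covers the whole range in which
Eq.~\eqref{eq:sym} is positive.

If the honest noise is Pauli noise that treats the two bases alike,
finer statistics cannot exclude this attack. Indeed the honest state
is also a combination of products of the $S_{ki}$ and $\Gamma$. Among
these products only $I,\Gamma,S_{ki},D_i$ and $D_i\Gamma$ occur in the
users' measurements, mismatched bases included, and their expectations
are the same in the two states.

\medskip
\noindent\emph{Variants}--
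The same tools treat three neighbouring protocols.

\emph{Original control mode.} With $\alpha_2=\alpha_1$ no positive
loss-independent rate exists on noisy depolarizing channels. Let
$\rho^0$ describe two independent such channels with QBER
$0<q\leq1/2$. Equations~\eqref{eq:station} and~\eqref{eq:real} still
apply, with CM vectors $\ket{k_j}\propto\ket{\alpha_1,\alpha_1}$ and
the corresponding invertible $T$. Every $\ket{k_j}$ is now even under
the swap $\Sigma$ of $A_1$ and $A_2$, except the singlet, which is
odd. Thus $\rho=(\rho^0+\Sigma\rho^0\Sigma)/2$ has the same statistics
as $\rho^0$. It has no coherence between the even and odd subspaces,
so its purification reveals $a$ with certainty.

Condition~\eqref{eq:real} holds with $\eta=1/4$, because its right
side is the average of the four Pauli conjugates of
$\rho_{B_1A_1A_2}$ on $A_2$. Counting undetected runs as well, this
attack depolarizes the forward channel with QBER $q/2+1/4$. Let Eve
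apply it to a fraction $2q$ of the runs. In the others she depolarizes
with QBER $q/2$ and blocks the returning photon. The overall forward
QBER is $2q(q/2+1/4)+(1-2q)q/2=q$, and the backward transmittance is
$q/2$. At or below this transmittance Eve therefore learns every
detected encoded bit and leaves all statistics unchanged. The idea of
hiding a two-way attack in the loss goes back to
W\'ojcik~\cite{Wojcik03}.

\emph{Direct reconciliation.} Return to the fresh CM state and let
Alice's string define the key, so that (i) applies with $a$ and $b$
exchanged. Keep only the entropy of the case $D_z=D_x=+1$, where
$a=b$. This gives $H(a|E)\geq p_+[1-\hat h(\epsilon_+/p_+)]$, which is
nondecreasing in $p_+$. The union bound gives $p_+\geq1-2Q_{AB}$. For
$Q_{AB}<1/2$, Eq.~\eqref{eq:cs} then yields the secure rate
\begin{equation}\label{eq:direct}
r_{\rm d}=(1-2Q_{AB})\left[1-\hat h\!\left(\frac{n_+e_+}{1-2Q_{AB}}\right)\right]-h(Q_{AB}).
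\end{equation}
(If $e_+=1/2$ the bracket vanishes and the bound is trivial.) This
rate is also independent of the loss. We do not claim that it is
tight.

\emph{Four encodings.} Keep the fresh CM state, and let Alice apply
$I$, $X$, $Z$ or $ZX$ uniformly while Bob later announces his basis,
as in Refs.~\cite{Fung12,Beaudry13}. Now $T=I$, both modes measure the
same state, and Alice's bit in basis $i$ is the outcome of $\cA_i$.
The law of $(S_{1i},S_{2i})$, averaged over $i$, is fixed by the three
QBERs of Ref.~\cite{Cere06}:
\begin{equation}
\mathbf p=(1-q_1-q_2+t,\;q_1-t,\;q_2-t,\;t),
\end{equation}
with $t=(q_1+q_2-Q_{AB})/2$. In basis $z$ give Eve the outcome of
$D_x$, which commutes with $\cB_z$, and apply (ii) to $\cB_z$ and
$X_{B_1}$. This gives $I_{BE}\leq H(S_{1x}|D_x)$, and likewise with
the bases exchanged. Conditional entropy is concave, so the average
over the bases is at most $H(\mathbf p)-h(Q_{AB})$. By (i) the rate
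\begin{equation}\label{eq:four}
r_4=1-H(\mathbf p)
\end{equation}
is secure against coherent attacks at any loss.

This rate is tight at every transmittance. Let Eve apply Pauli errors
such that the pairs $(S_{1z},S_{2z})$ and $(S_{1x},S_{2x})$ are
independent, each with law $\mathbf p$, and keep the purification. In
basis $z$ she reads $S_{1z},S_{2z}$ and $D_x$. The parity $\cB_z$
preserves these and flips $S_{1x}$. Her two conditional states are
then $\sqrt{1-e}\,\ket{0}\pm\sqrt e\,\ket{1}$ with
$e=\Pr[S_{1x}=-1|D_x]$, so $I_{BE}=H(S_{1x}|D_x)$. Basis $x$ is
symmetric.

By subadditivity $H(\mathbf p)\leq h(q_k)+h(Q_{AB})$ for $k=1,2$.
Hence $r_4$ is never below the rates of Refs.~\cite{Fung12,Beaudry13}.
It is strictly above them unless the error on one of the passes is
independent of the total error. For independent channels
$r_4=1-h(q_1)-h(q_2)$.

\begin{table}[t]
\caption{\label{tab}Key bits per detected EM run for independent
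depolarizing channels with $q_1=q_2=q$, evaluated from the closed
formulas. Earlier rates are quoted at zero loss; the new ones hold at
any loss. The last two columns give the thresholds.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $q=2\%$ & $5\%$ & $8\%$ & $q$ & $Q_{AB}$\\
\hline
\multicolumn{6}{l}{Two encodings}\\
Ref.~\cite{Lu11} & 0.52 & 0.08 & 0 & 5.7\% & 10.7\%\\
Eq.~\eqref{eq:direct} & 0.67 & 0.28 & 0 & 7.5\% & 13.8\%\\
Eq.~\eqref{eq:main} & 0.71 & 0.37 & 0.09 & 9.0\% & 16.3\%\\
\hline
\multicolumn{6}{l}{Four encodings}\\
Refs.~\cite{Fung12,Beaudry13} & 0.62 & 0.26 & 0 & 7.9\% & 14.6\%\\
Eq.~\eqref{eq:four} & 0.72 & 0.43 & 0.20 & 11.0\% & 19.6\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
\noindent\emph{Key rates}--
Table~\ref{tab} compares the rates under the noise
relation~\eqref{eq:indep}. With two encodings, Eq.~\eqref{eq:main}
already tolerates more noise than the earlier bound does with four.
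Beyond $Q_{AB}\simeq16.3\%$ the attack~\eqref{eq:attack} gives
$I_{BE}>1-h(Q_{AB})$. The ordering of the mutual informations found in
Ref.~\cite{Cere06} thus survives general attacks up to this value and
no further. In the correlated model $q_1=q_2=Q_{AB}$,
Eq.~\eqref{eq:four} coincides with the rate of the six-state
protocol~\cite{Lo01}, although only two bases are used. There it
raises the four-encoding threshold from $11.0\%$ to $12.6\%$.

These results have three limits. First, tightness refers to the
Devetak-Winter rate of the stated post-processing; added noise and
advantage distillation are not considered. Second, if $\eta>1/2$ and
Eq.~\eqref{eq:lossless} fails, Eq.~\eqref{eq:main} is secure but need
not be tight, and on lossless channels with strongly correlated noise
the rate of Ref.~\cite{Lu11} can be larger. Third, we assume
characterized single-photon devices, whereas Ref.~\cite{Beaudry13}
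needs weaker device assumptions.

In conclusion, emitting a fresh state in the control mode and counting
one more QBER make LM05 secure against coherent attacks, at a rate per
detected photon that does not depend on the loss. An explicit attack
attains this rate once the return path loses half of the photons, and
also without loss for equal independent channels. With four encodings
the three usual QBERs determine the tight rate at every transmittance.

\end{document}
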